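\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cW{\mathcal{W}}
\def\cK{\mathcal{K}}
\def\lk{\operatorname{lk}}
\def\Ker{\operatorname{Ker}}
\def\sm{\smallsetminus}
\def\ncl#1{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Unknotted gropes, genus one knots, and double slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Cha and Kim that the grope
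  and Whitney tower bi-filtrations, which approximate double
  sliceness, contain infinitely many independent knots at every stage
  modulo the next.  We build the unknotted gropes from a genus one
  Seifert surface by tubing and finger moves, without handle
  decompositions.  Independence follows from coprime Alexander
  polynomials and a linking number argument in a single 4-manifold,
  without amenable signatures.
\end{abstract}

\maketitle

\section{Introduction}

Gropes and Whitney towers approximate embedded disks in dimension~4,
and their height measures the quality of the approximation.  Cochran,
Orr, and Teichner used them to filter the knot concordance
group~\cite{COT03}.  Cha and Kim~\cite{CK19} did the same for double
slicing, where one asks whether a knot is a cross-section of an
unknotted 2-sphere in~$S^4$.  Here a fundamental group has to be
controlled along with the height.  In this paper we give a simpler
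proof of their main theorem.

\subsubsection*{The bi-filtrations}

A sphere-like capped grope or Whitney tower in $S^4$ is
\emph{$\pi_1$-unknotted} if its complement has fundamental group~$\Z$.
Let $\cG_{m,n}$ be the set of knots in which the equator $S^3$
transversely meets a $\pi_1$-unknotted sphere-like capped grope whose
upper and lower halves have heights $m$ and~$n$.  Define $\cW_{m,n}$
likewise using Whitney towers.  We write $m.5$ for $m+\frac12$.  Linear
combinations of knots are finite connected sums, where $-J$ is the
reversed mirror image of~$J$.

\begin{theoremalpha}[{Cha--Kim \cite[Theorem~C]{CK19}}]
  \label{thm:main}
  Let $m,n\ge3$ be integers.
  \begin{enumerate}
  \item There are slice knots $J^1,J^2,\ldots$ in $\cG_{m,m}$, no
    nontrivial linear combination of which lies in $\cW_{m.5,m.5}$.
  \item There are knots $J^1,J^2,\ldots$ in $\cG_{m,n}$, no nontrivial
    linear combination of which lies in $\cW_{m.5,n}\cup\cW_{m,n.5}$.
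  \end{enumerate}
\end{theoremalpha}

Cha and Kim also prove a stronger form involving the solvable
bi-filtration of~\cite{Kim06}.  We recover it in
Theorem~\ref{thm:strong}, with examples of genus one.

\subsubsection*{Existence of unknotted gropes}

The original proof forms iterated products of gropes drawn in 3-space,
and controls $\pi_1$ through a handle decomposition of their exteriors.
We replace this by the following criterion, which accepts arbitrary
gropes as input.

\begin{theoremalpha}
  \label{thm:criterion}
  Suppose a genus one Seifert surface for $J$ carries simple closed
  curves $a$ and $b$ which meet transversely in one point and have
  self-linking zero.  If the knots $a$ and $b$ bound gropes in $D^4$ of
  integer heights $h,k\ge1$ respectively, then $J\in\cG_{h+1,k+1}$.
\end{theoremalpha}

The proof is in Section~\ref{sec:gropes}.  Two parallel copies of the
grope for $a$ give a grope for $J$, and tubing its caps raises the
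height by one.  We then attach new caps at will, and use finger moves
to make their meridians central.  This is enough to make the group of
the sphere-like grope abelian.

\subsubsection*{Non-existence of higher towers}

The original proof separates the $J^i$ by mod~$p$ commutator series,
the amenable signature theorem~\cite{CO12,Cha14a}, and knots with
prescribed signature functions.  It works in a 4-manifold assembled
from a stack of cobordisms and model solutions.

We give the $J^i$ pairwise coprime Alexander polynomials.  Given a
linear combination, we single out one $J^i$ and invert the Alexander
polynomials of the others, which then contribute nothing.  A linking
number argument shows that a large signature is seen in at least half
of the copies of~$J^i$, and this outweighs the error terms.  All of this
takes place in the one 4-manifold supplied by the Whitney tower.  It is
carried out in Sections~\ref{sec:obstructions}
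and~\ref{sec:nontriviality}.  Apart from standard facts on gropes and
twisted homology, we quote only the four general properties of
$\rho$-invariants listed in Section~\ref{subsec:rho}.  No result
of~\cite{CK19} is assumed.

\subsubsection*{Earlier work}

We know of no proof of Theorem~\ref{thm:main} other than that
of~\cite{CK19}, and we keep its outline.  In particular, the ideas of
killing two band meridians on opposite sides of the equator, and of
showing that each survives on one side, are from \cite{Kim06,CK19}.
The construction in Lemma~\ref{lem:tower} is the variant of
\cite[Theorem~8.12]{COT03} given in \cite[Section~6.1]{CK19}.

That satellite operations raise the height of a grope is due to Cochran
and Teichner, Horn, and Cha \cite{CT07,Horn10,Cha14b}; a one-sided
analog of Theorem~\ref{thm:criterion} for solvability is
\cite[Theorem~8.9]{COT03}.  Lemma~\ref{lem:arf} is known
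\cite[Section~8]{COT03}, \cite[Section~10]{CMP21}.  Imposing
commutation relations by finger moves goes back to Casson~\cite{Cas86}.

Our examples are iterated doubles of the kind studied by Cochran,
Harvey, and Leidy~\cite{CHL09}.  We follow their method of tracking a
curve down the derived series by higher-order Blanchfield forms, and
Lemma~\ref{lem:linking} is a version of their isotropy result and of
\cite[Theorem~4.4]{COT03}.  Our localized series is modeled
on~\cite{CHL11}; see also~\cite{KK08} for splitting along coprime
polynomials.  The use of the Cheeger--Gromov bound is
from~\cite{CT07}.  Other $L^2$-obstructions to double slicing appear
in~\cite{OP19,KK26}.

\section{Knots sliced by unknotted gropes}
\label{sec:gropes}

In this section we prove Theorem~\ref{thm:criterion}.  Throughout the
paper, $E_X$ denotes the exterior of $X$, and $\ncl{\,\cdot\,}$ denotes
normal closure.

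\subsection{Preliminaries: gropes and their meridians}

A model capped grope of height one is a connected oriented surface, the
\emph{base}, with disks called \emph{caps} attached along a standard
symplectic basis of curves.  Replacing each cap of a model of height
$h$ by a model of height one gives a model of height $h+1$.  The
surfaces and caps are the \emph{sheets}, and the union of the surfaces
is the \emph{body}.  A model lies in $\R^3$, so it has a standard
neighborhood $N\times[-1,1]$ in $\R^3\times\R$.  As in~\cite{CK19}, a
\emph{capped grope} in a 4-manifold is given by an embedding of this
neighborhood after finitely many plumbings, each of which involves a
cap.  Thus all sheets are framed, and caps may meet the body.  A
\emph{grope} is a framed embedded body without caps.  Our gropes in
$D^4$ are bounded by knots in~$S^3$.

We use the following standard facts; see
\cite[Chapters~1 and~2]{FQ90} and~\cite{Cas86}.
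\begin{enumerate}[label=(G\arabic*)]
\item\label{G:cap} A grope in $D^4$ can be capped, since immersed disks
  exist and boundary twisting corrects their framings.
\item\label{G:push} By pushing intersections down, the caps can be made
  disjointly embedded and made to meet no surface other than the base.
  This preserves the algebraic intersection number of each cap with the
  base.  We call the resulting capped grope \emph{reduced}.
\item\label{G:finger} A finger move of a cap through the base changes
  the group of the complement by adding one relation: the meridians at
  the two ends of the guiding arc, based along that arc, commute.
\item\label{G:fill} Deleting sheets from a (capped) grope induces an
  epimorphism on the groups of the complements.  Its kernel is normally
  generated by the meridians of the deleted sheets.
\end{enumerate}

\begin{lemma}
  \label{lem:meridian}
  Let $G\subset D^4$ be a grope or a capped grope.  If a sheet $S'$ is
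  attached to a surface $S$ along a basis curve, then a meridian of
  $S'$ is the commutator of a meridian of $S$ and a push-off of a
  parallel of the dual curve.  Consequently $\pi_1(D^4\sm G)$ is
  normally generated by a meridian of the base.
\end{lemma}

\begin{proof}
  The normal circle bundle of $S$ over a parallel of the dual curve is
  a torus which meets $G$ in exactly one point, lying on~$S'$.  This
  gives the first statement.  The second follows by
  induction on the height and~\ref{G:fill}.
\end{proof}

\begin{lemma}[Central caps]
  \label{lem:central}
  Every grope $G\subset D^4$ is the body of a capped grope $G^c$ for
  which the epimorphism $\pi_1(D^4\sm G^c)\to\pi_1(D^4\sm G)$ has
  central kernel.
\end{lemma}

\begin{proof}
  Cap $G$ in any way.  The group of the complement is finitely
  generated, so by Lemma~\ref{lem:meridian} it is generated by finitely
  many conjugates $\mu_1,\ldots,\mu_k$ of a meridian of the base.  For
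  each cap and each $j$, use \ref{G:finger} to make a fixed meridian of
  that cap commute with~$\mu_j$.  The meridians of the caps are now
  central, and they normally generate the kernel.
\end{proof}

\subsection{Raising the height}

\begin{lemma}[Tubing]
  \label{lem:tubing}
  Let $H\subset D^4$ be a reduced capped grope of height $h$, each of
  whose caps has algebraic intersection number zero with the base~$F$.
  Then the body of $H$ extends to a grope of height $h+1$.  Its top
  stage is obtained from the caps by adding thin tubes along arcs in
  $F$ which avoid the basis curves.
\end{lemma}

\begin{proof}
  Group the intersections of each cap with $F$ into pairs of opposite
  sign.  The complement of the basis curves in $F$ is connected, so the
  pairs can be joined there by disjoint arcs.  Tube the caps along
  these arcs, using the normal circle bundle of~$F$.  (To a cap which
  misses $F$, add a trivial handle.)  The resulting oriented surfaces
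  are disjointly embedded, and their interiors miss the body.  Each is
  homologous to the cap it replaces through solid tubes.  Hence it has
  the same relative Euler number, and so it is framed.
\end{proof}

\begin{lemma}
  \label{lem:arf}
  A knot with Arf invariant zero bounds a grope of height two in~$D^4$.
\end{lemma}

\begin{proof}
  A Seifert surface for the knot has a standard symplectic basis of
  curves with even self-linking.  Push the surface slightly into $D^4$,
  and cap these curves by immersed disks lying deeper in~$D^4$.  The
  framing errors are even, so they can be corrected by adding local
  double points.  The interiors of these caps miss the base.  Now apply
  \ref{G:push} and Lemma~\ref{lem:tubing}.
\end{proof}

Let $\Sigma$ be a genus one Seifert surface for a knot $J$, viewed as a
disk with two bands whose cores are $a$ and~$b$.  Let $\alpha$ and
$\beta$ be small circles in $S^3\sm\Sigma$ linking the bands of $a$ and
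$b$ respectively.

\begin{proposition}
  \label{prop:half}
  Suppose $a$ has self-linking zero and bounds a grope of height $h$
  in~$D^4$.  Then $J$ bounds a grope $G\subset D^4$ of height $h+1$
  such that $\beta$ is trivial in $\pi_1(D^4\sm G)$ and the group
  $Q=\pi_1(D^4\sm G)/\ncl{\alpha}$ is cyclic.
\end{proposition}

\begin{proof}
  Write $D^4=(S^3\times[0,1])\cup D$, where $D$ is a smaller ball.
  Cutting the band of $b$ turns $\Sigma$ into an annulus around~$a$.
  This gives a pair of pants $P\subset\Sigma\times[0,1]$, with a single
  saddle, from $J$ to two oppositely oriented zero-framed parallels
  of~$a$.  Let $H\subset D$ be a reduced capped grope of height $h$
  bounded by $a$, with base~$F_0$.  Attach to $P$ the parallel copies
  $H\times\{\pm\frac12\}$ in the standard neighborhood of~$H$.  The
  result is a reduced capped grope bounded by $J$, with base
  \[
    F=P\cup\big(F_0\times\{\pm\tfrac12\}\big).
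  \]
  The two copies of $F_0$ are oppositely oriented in $F$, and at each
  plumbing a cap meets both of them.  So Lemma~\ref{lem:tubing} applies
  and gives a grope $G$ of height $h+1$.

  Moved past the saddle, $\beta$ bounds a disk disjoint from~$P$.  The
  tubes are thin, so this null-homotopy misses~$G$.  Likewise
  $\alpha\times[0,1]$ misses $G$, and it identifies $\alpha$ with a
  meridian of~$F_0$.

  The exterior of $H$ in $D$ is disjoint from~$G$.  By
  Lemma~\ref{lem:meridian} its group is normally generated by $\alpha$,
  so it maps trivially to~$Q$.  Let $c$ be a close parallel of a basis
  curve on $F_0\times\{\pm\frac12\}$.  Pushing $c$ outward in the
  $[-1,1]$ direction carries it to the exterior of $H$ without meeting
  $G$ again, since the tubes avoid the basis curves.  So this push-off
  of $c$ is trivial in~$Q$.  By Lemma~\ref{lem:meridian}, the meridians
  of the second stage surfaces of $G$ are trivial in $Q$, and hence so
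  are those of all higher surfaces.  By~\ref{G:fill},
  \[
    Q=\pi_1(D^4\sm F)/\ncl{\alpha}.
  \]

  Since $P$ has only a saddle, $\pi_1(D^4\sm F)$ is a quotient of
  $\pi_1(D\sm F)$.  The space $D\sm F$ is the union of the exterior of
  $F_0$ and $F_0\times(D^2\sm\{\text{two points}\})$, glued along
  $F_0\times S^1$.  The group of the first piece is normally generated
  by~$\alpha$.  Killing it leaves the group of a twice-punctured disk
  modulo the class of $\partial D^2$, which is cyclic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Apply Proposition~\ref{prop:half} in the upper hemisphere, and with the
roles of $a$ and $b$ exchanged in the lower one.  Cap both gropes using
Lemma~\ref{lem:central}, and let $\Pi_+$ and $\Pi_-$ be the groups of
their complements.  Then $\beta$ is central in $\Pi_+$.  The group
$\Pi_+/\ncl{\alpha}$ is a central extension of a cyclic group, so it is
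abelian.  By Lemma~\ref{lem:meridian} it is therefore generated by a
meridian $\mu$ of~$J$.  In the same way, $\alpha$ is central in $\Pi_-$
and $\Pi_-/\ncl{\beta}$ is generated by~$\mu$.

The two halves form a sphere-like capped grope.  The group $\Pi$ of its
complement is the pushout of $\Pi_+\leftarrow\pi_1E_J\to\Pi_-$.  Now
$\pi_1E_J$ is generated by $\mu$ and the image of
$\pi_1(S^3\sm\Sigma)$, and the latter group is normally generated by
$\alpha$ and~$\beta$.  So the image of $\pi_1E_J$ in $\Pi$ is generated
by $\mu$ and the central elements $\alpha$ and $\beta$, and hence is
abelian.  Since $\alpha$ and $\beta$ are null-homologous in $E_J$, they
are trivial in~$\Pi$.  Thus $\Pi$ is generated by the images of
$\Pi_+/\ncl{\alpha}$ and $\Pi_-/\ncl{\beta}$, that is, by~$\mu$.  It is
infinite, because $\mu$ links the closed base surface once. \qed

\section{Obstructions to Whitney double slicing}
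\label{sec:obstructions}

In this section we pass from Whitney towers to 4-manifolds bounded by
the zero surgery $M(J)$, and describe the two tools we apply to them.

\subsection{Solutions}

In a Whitney tower the immersed base has height one, and a Whitney disk
of height $k+1$ pairs two intersections among sheets of height~$k$.  As
usual, Whitney disks are framed and their boundaries are disjointly
embedded.  A tower has \emph{height $n$} if no sheet is higher than
$n$, only sheets of equal height intersect, and all intersections among
sheets of height less than $n$ are paired.  A tower of \emph{height
  $n.5$} has, in addition, Whitney disks pairing all intersections
among sheets of height~$n$.  The interiors of these may meet sheets of
heights $n$ and $n+1$ only.

\begin{definition}
  \label{def:solution}
  Let $W$ be a compact connected oriented 4-manifold with boundary
  $M(J)$ such that $H_1(M(J))\to H_1(W)$ is an isomorphism.  Put
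  $\pi=\pi_1W$, and let $\lambda_k$ be the intersection form on
  $H_2(W;\Z[\pi/\pi^{(k)}])$, where $\pi^{(k)}$ is the $k$th derived
  subgroup.
  \begin{enumerate}
  \item $W$ is an \emph{$n$-solution} for $J$ if $b_2(W)=2r$ and there
    are classes $x_1,\ldots,x_r$, $y_1,\ldots,y_r$ with
    $\lambda_n(x_j,x_k)=0$ and $\lambda_n(x_j,y_k)=\delta_{jk}$.  It is
    an \emph{$n.5$-solution} if, in addition, the $x_j$ lift to classes
    on which $\lambda_{n+1}$ vanishes.
  \item Two solutions $W_\pm$ are \emph{complementary} if the kernels
    of the two maps
    \[
      H_1(M(J);\Q[t^{\pm1}])\longrightarrow H_1(W_\pm;\Q[t^{\pm1}])
    \]
    together span $H_1(M(J);\Q[t^{\pm1}])$.
  \end{enumerate}
\end{definition}

A $p$-solution is a $q$-solution for $q\le p$.  We have omitted the
spin and self-intersection conditions of~\cite{COT03}; our solutions
are still rational solutions in the sense of \cite[Section~4]{COT03}.
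The term $\cF_{p,q}$ of the \emph{solvable bi-filtration}~\cite{Kim06}
consists of the knots having a $p$-solution and a $q$-solution, in the
original sense, whose union along $M(J)$ has fundamental group~$\Z$.

\begin{proposition}
  \label{prop:solutions}
  Let $J\in\cF_{p,q}\cup\cW_{p+2,q+2}$, and let $d\ge1$ be an integer.
  If one of $p,q$ is at least $d.5$, then $J$ has a $d.5$-solution.  If
  both are, then $J$ has a complementary pair of $d.5$-solutions.
\end{proposition}

\begin{lemma}
  \label{lem:tower}
  If $J$ bounds a disk-like Whitney tower $T\subset D^4$ of height at
  least $d+2.5$, then $J$ has a $d.5$-solution $W$ such that the
  inclusion $E_J\subset M(J)$ extends to an inclusion $E_T\subset W$.
\end{lemma}

\begin{proof}
  Discarding Whitney disks enlarges the exterior, so we may assume that
  $T$ has height $d+2.5$.  Let $D_1,\ldots,D_r$ be its disks of height
  $d+2$, and let $T_0$ be the union of the lower sheets.  Let
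  $\Theta_j$ be a Clifford torus at one of the two points paired
  by~$D_j$.  It misses $T_0$ and meets $D_j$ once.

  Choose a circle in $D_j$ parallel to $\partial D_j$, so close that
  the collar between them meets none of the tori or other disks in its
  interior.  Do surgery on $D^4$ along these circles, with the framings
  given by the $D_j$, and call the result~$V$.  Capping off both sides
  of the circle turns $D_j$ into a framed embedded Whitney disk $D_j'$
  and a framed immersed sphere~$S_j$.  The $D'_j$ are disjoint, and
  their interiors miss~$T_0$.  Whitney moves across them, and then
  across the disks of heights $d+1,\ldots,2$ in turn, change the base
  to an embedded disk~$\Omega$.  This happens in a neighborhood of
  $T'=T_0\cup\bigcup D'_j$, which we take thin enough to miss the
  $S_j$, the $\Theta_j$, and the disks of height $d+3$.  Let $W$ be the
  exterior of $\Omega$ in $V$, and put $\pi=\pi_1W$.  All changes were
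  made near $T$, so $E_T\subset W$.

  The disks of height $d+3$ pair all intersections among the $S_j$ in
  $W$, so the intersection form over $\Z[\pi]$ vanishes on these
  spheres.  Also $S_j$ meets $\Theta_k$ in $\delta_{jk}$ points.  Since
  $V$ is simply connected and $\chi(V)=1+2r$, the $S_j$ and $\Theta_j$
  form a basis of $H_2(V)$.  They miss $\Omega$, so $\Omega$ is
  null-homologous in $(V,\partial V)$.  Hence $\partial W=M(J)$,
  $H_1(W)\cong\Z$ is generated by a meridian, and $H_2(W)\cong H_2(V)$.

  A Clifford torus at a point paired by a disk of height $k+1\le d+1$
  meets $T'$ once, in that disk.  So a meridian of the disk is a
  commutator of meridians of sheets of height~$k$.  By induction, the
  meridians of the sheets of height $d+1$ lie in~$\pi^{(d)}$.  Such
  meridians generate $\pi_1\Theta_j$, so $\Theta_j$ lifts to the
  $\pi/\pi^{(d)}$-cover.  Take $x_j=[S_j]$ and $y_j=[\Theta_j]$, with
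  suitable lifts and orientations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:solutions}]
  Only complementarity remains to be shown.  Let $Z_\pm$ be the two
  given solutions, or the exteriors of the two halves of the given
  tower.  In both cases $H_1(Z_\pm)$ is generated by a meridian of $J$,
  since meridians of Whitney disks are commutators.  As
  $\pi_1(Z_+\cup Z_-)\cong\Z$, the Mayer--Vietoris sequence shows that
  the rational Alexander module of $J$ maps onto
  $H_1(Z_+;\Q[t^{\pm1}])\oplus H_1(Z_-;\Q[t^{\pm1}])$.  It is therefore
  the sum of the kernels of the two components of this map.  In the
  case of a tower, passing to the solutions of Lemma~\ref{lem:tower}
  can only enlarge these kernels.
\end{proof}

\subsection{Signatures and linking numbers}
\label{subsec:rho}

Let $\Gamma$ be a poly-torsion-free-abelian (PTFA) group.  We use the
following properties of the von Neumann $\rho$-invariant $\rho(M,\phi)$
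of a closed oriented 3-manifold $M$ and a homomorphism
$\phi\colon\pi_1M\to\Gamma$.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R:vanish} If $\Gamma^{(d+1)}=1$ and $\phi$ extends over a
  $d.5$-solution for $J$, then $\rho(M(J),\phi)=0$
  \cite[Theorem~4.2]{COT03}.
\item\label{R:bound} For fixed $M$, the number $|\rho(M,\phi)|$ is
  bounded independently of $\Gamma$ and $\phi$~\cite{CG85}.
\item\label{R:add} Let $J$ be a satellite knot with companion $X$, and
  let $J'$ be obtained by replacing $X$ with the unknot.  If $\phi$ is
  defined on $\pi_1M(J)$ and kills the longitude of $X$, then it
  induces $\phi'$ on $\pi_1M(J')$ and $\phi_X$ on $\pi_1M(X)$, which
  agree with $\phi$ outside and inside $E_X$ respectively, and
  \[
    \rho(M(J),\phi)=\rho(M(J'),\phi')+\rho(M(X),\phi_X)
  \]
  \cite[Lemma~2.3]{CHL09}.  This includes the case $J=J'\#X$.
\item\label{R:abelian} If $\phi$ is trivial then $\rho(M(X),\phi)=0$.
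  If its image is infinite cyclic, then $\rho(M(X),\phi)$ is the
  average $\rho_0(X)$ of the Levine--Tristram signature of $X$
  \cite[Proposition~5.1]{COT04}.
\end{enumerate}
The average $\rho_0$ is additive, vanishes on algebraically slice
knots, and equals $\pm\frac43$ on the trefoils.

The ring $\Q\Gamma$ is an Ore domain; let $\cK$ be its skew field of
fractions.  A connected finite complex with $b_1=1$ and a nontrivial
homomorphism to $\Gamma$ has $H_0=H_1=0$ with coefficients in $\cK$
\cite[Section~2]{COT03}.  For $M=M(J)$, duality then gives
$H_*(M;\cK)=0$.  So disjoint 1-cycles $u,v\in C_1(M;\Q\Gamma)$ have a
well-defined linking number
\[
  \lk(u,v)=c\cdot v\in\cK,\qquad\text{where } c\in C_2(M;\cK)
  \text{ and }\partial c=u.
\]
For $\Gamma=\Z$, its class modulo $\Q[t^{\pm1}]$ is the classical
Blanchfield pairing.

\begin{lemma}
  \label{lem:linking}
  Let $W$ be an $n$-solution for $J$.  Suppose $\Gamma^{(n)}=1$ and
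  $\phi\colon\pi_1W\to\Gamma$ is nontrivial on a meridian.  Let
  $\Lambda$ be a ring with $\Q\Gamma\subset\Lambda\subset\cK$ which is
  closed under the involution.  If $u$ and $v$ both vanish in
  $H_1(W;\Lambda)$, then $\lk(u,v)\in\Lambda$.
\end{lemma}

\begin{proof}
  By the vanishing just quoted and duality, $H_j(W;\cK)=0$ for $j\ne2$.
  Hence $H_2(W;\cK)$ has dimension $\chi(W)=2r$.  The intersection
  matrix of the $x_j$ and $y_j$ is
  $\big[\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\big]$, which is
  invertible over~$\Z\Gamma$.  So they form a basis of $H_2(W;\cK)$.

  Choose $\xi,\eta\in C_2(W;\Lambda)$ with $\partial\xi=u$ and
  $\partial\eta=v$.  After adding a $\Lambda$-linear combination of the
  $x_j$ and $y_j$, we may assume that $\xi$ has intersection number
  zero with all of them.  With $c$ as above, the cycle $\xi-c$ is then
  zero in $H_2(W;\cK)$.  Pushing it into the interior and intersecting
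  with $\eta$ gives $\lk(u,v)=\pm\,\xi\cdot\eta\in\Lambda$.
\end{proof}

\section{Non-triviality of the bi-filtrations}
\label{sec:nontriviality}

In this section we prove the following, which contains
Theorem~\ref{thm:main}.

\begin{theorem}
  \label{thm:strong}
  Let $m,n\ge1$ be integers.
  \begin{enumerate}
  \item There are genus one slice knots $J^1,J^2,\ldots$ in
    $\cG_{m+2,m+2}$, no nontrivial linear combination of which lies in
    $\cF_{m.5,m.5}\cup\cW_{m+2.5,m+2.5}$.
  \item There are genus one knots $J^1,J^2,\ldots$ in $\cG_{m+2,n+2}$,
    no nontrivial linear combination of which lies in
    \[
      \cF_{m.5,n}\cup\cF_{m,n.5}\cup\cW_{m+2.5,n+2}\cup\cW_{m+2,n+2.5}.
    \]
  \end{enumerate}
\end{theorem}

All three bi-filtrations are symmetric in their indices, so we assume
$m\ge n$.  For~(1) we put $n=m$.

\subsection{Construction of examples}

Fix $i\ge1$.  Start with a standard punctured torus in $S^3$, and wind
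one band $i$ times around the other.  The cores remain unknotted, and
the Seifert matrix and Alexander polynomial become
\[
  \begin{bmatrix}0&i+1\\ i&0\end{bmatrix},\qquad
  \Delta_i(t)=\big(it-(i+1)\big)\big((i+1)t-i\big).
\]
Let $R(X,Y)$ be the boundary of the surface obtained by tying knots $X$
and $Y$ into the two bands, with zero framing.  It has the same Seifert
matrix, and the cores now have knot types $X$ and~$Y$.  Its exterior
contains $E_X$ and $E_Y$, whose meridians are the linking circles
$\alpha$ and $\beta$ of the bands.  Put $R^0(X)=X$ and
$R^{k+1}(X)=R(R^k(X),R^k(X))$.  Our $i$th knot is
\[
  J^i=K=R\big(R^{m-1}(A),\,R^{n-1}(B)\big).
\]
Here each of $A$ and $B$ is a connected sum of an even number of
trefoils, with the handedness for which $\rho_0\ge0$.

By Lemma~\ref{lem:arf}, $A$ and $B$ bound gropes of height two.  By
Proposition~\ref{prop:half}, $R^k(A)$ and $R^k(B)$ bound gropes of
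height $k+2$.  So $K\in\cG_{m+2,n+2}$ by Theorem~\ref{thm:criterion}.

Say that $K$ has \emph{depth} zero, and that if $R(X,Y)$ occurs at
depth $k$ in the expression for $K$, then its companions $X$ and $Y$
occur at depth $k+1$.  Thus the copies of $A$ have depth $m$, and those
of $B$ have depth~$n$.  Let $K_d$ be obtained from $K$ by replacing all
companions of depth $d$ with the unknot~$U$.  Let $C_d$ be a bound for
the $\rho$-invariants of $M(K_d)$, as in~\ref{R:bound}.  The knot
$K_n=R^n(U)$ depends on neither $A$ nor $B$, and $K_m$ does not depend
on~$A$.  We can therefore choose $A$ and $B$, depending on $i$, as
follows.
\begin{itemize}
\item For (1), take $B=U$ and $\rho_0(A)>2C_m$.
\item For (2), first take $\rho_0(B)>2C_n$, and then $\rho_0(A)>2C_m$.
\end{itemize}
In case (1) the knot $K$ is slice.  Indeed, $R(X,Y)$ is slice whenever
$Y$ is, as one sees by cutting the first band and attaching two
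parallel slice disks.

\subsection{Proof of Theorem~\ref{thm:strong}}

Let $J$ be a nontrivial linear combination of the $J^i$.  The existence
of solutions, and of complementary pairs, is unaffected by passing
to~$-J$.  So we may assume that
\[
  J=sK\,\#\,L,\qquad s>0,
\]
where $K=J^i$ and $L$ is a linear combination of the $J^j$ with
$j\ne i$.  Then $\rho_0(L)=0$, and
\[
  \delta(t)=(t-1)\Delta_L(t)
\]
is coprime to $\Delta_i$, where $\Delta_L$ is the Alexander polynomial
of~$L$.  Put $\Lambda_1=\Q[t^{\pm1},\delta^{-1}]$.  Each of the $s$
summands $K$ has its own curves $\alpha$ and $\beta$, the meridians of
its two companions of depth one.  Say that such a curve \emph{survives}
in a solution $W$ for $J$ if it is nonzero in $H_1(W;\Lambda_1)$.

\begin{lemma}
  \label{lem:survive}
  The following hold for each of the $s$ summands.
  \begin{enumerate}
  \item In any $1$-solution, at least one of $\alpha$ and $\beta$
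    survives.
  \item Given a complementary pair of $1$-solutions, each of $\alpha$
    and $\beta$ survives in at least one member of the pair.
  \end{enumerate}
\end{lemma}

\begin{proposition}
  \label{prop:minority}
  Let $W$ be a solution for $J$.
  \begin{enumerate}
  \item If $W$ is an $m.5$-solution and $\rho_0(A)>2C_m$, then $\alpha$
    survives in fewer than $s/2$ of the summands.
  \item If $W$ is an $n.5$-solution and $\rho_0(B)>2C_n$, then $\beta$
    survives in fewer than $s/2$ of the summands.
  \end{enumerate}
\end{proposition}

We prove these in the next subsection, and first deduce the theorem.

In case (1), Lemma~\ref{lem:survive}(2) and
Proposition~\ref{prop:minority}(1) show that $J$ has no complementary
pair of $m.5$-solutions.  Proposition~\ref{prop:solutions} gives the
conclusion.

In case (2), Lemma~\ref{lem:survive}(2) and
Proposition~\ref{prop:minority}(2) show that $J$ has no complementary
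pair of $n.5$-solutions.  Nor does $J$ have an $m.5$-solution.  For
such a solution would also be an $n.5$-solution, so both parts of
Proposition~\ref{prop:minority} would apply, contradicting
Lemma~\ref{lem:survive}(1).  Now use Proposition~\ref{prop:solutions}.
Membership in $\cF_{m.5,n}\cup\cW_{m+2.5,n+2}$ would give an
$m.5$-solution.  Membership in $\cF_{m,n.5}\cup\cW_{m+2,n+2.5}$ would
give an $m.5$-solution if $m=n$, and a complementary pair of
$n.5$-solutions if $m>n$. \qed

\subsection{Proofs of Lemma~\ref{lem:survive} and
  Proposition~\ref{prop:minority}}

Both proofs rest on one computation.  Let $E$ be the exterior of a knot
$R(X,Y)$.  The Seifert matrix shows that its rational Alexander module
is the direct sum of cyclic modules generated by $\alpha$ and $\beta$,
whose orders are the two linear factors of~$\Delta_i$.  These factors
are coprime and are exchanged by the involution, so the Blanchfield
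pairing vanishes on each summand.  Being nonsingular, it is nonzero on
$(\alpha,\beta)$.  Thus, if $c$ is a 2-chain in $E$ with coefficients
in $\Q(t)$ and boundary $\alpha$, the rational function
$f(t)=c\cdot\beta$ has a pole at a root of~$\Delta_i$.

Now suppose $E\subset M(J)$, and suppose that a homomorphism from
$\pi_1M(J)$ to a PTFA group has abelian image on $\pi_1E$, sending the
meridian to $g\ne1$.  Then $t\mapsto g$ embeds $\Q(t)$ in $\cK$, and
the same chain $c$ computes the linking number in $M(J)$.  So, for
suitable lifts,
\begin{equation}
  \label{eq:link}
  \lk(\alpha,\beta)=f(g).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:survive}]
  Take $\Gamma=\Z$.  We have $\lk(\alpha,\beta)=f(t)\notin\Lambda_1$,
  since $\delta$ is coprime to~$\Delta_i$.  So (1) follows from
  Lemma~\ref{lem:linking}.  For (2), write $\alpha=u_++u_-$ in
  $H_1(M(J);\Q[t^{\pm1}])$, with $u_\pm$ vanishing in~$W_\pm$.  If
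  $\beta$ survived in neither solution, Lemma~\ref{lem:linking} would
  give $\lk(u_\pm,\beta)\in\Lambda_1$, and hence $f\in\Lambda_1$.  The
  argument for $\alpha$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minority}]
  Put $d=m$ for (1) and $d=n$ for (2), so that $W$ is a $d.5$-solution.
  Let $\pi=\pi_1W$, and let $\mu$ be a meridian of~$J$.

  Set $N_1=[\pi,\pi]$.  Given a normal subgroup $N_k\subset N_1$ of
  $\pi$ with $\Gamma_k=\pi/N_k$ PTFA, let $\cK_k$ be the skew field of
  fractions of~$\Q\Gamma_k$.  Let $\Lambda_k\subset\cK_k$ be the
  subring generated by $\Q\Gamma_k$ and $\delta(\mu)^{-1}$.  It is
  closed under the involution because $\delta$ is symmetric up to a
  unit, and for $k=1$ it is the ring defined above.  Put
  \[
    N_{k+1}=\Ker\big\{N_k\to N_k/[N_k,N_k]=H_1(W;\Z\Gamma_k)
    \to H_1(W;\Lambda_k)\big\}.
  \]
  This map is $\pi$-equivariant and its target is a rational vector
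  space.  So $N_{k+1}$ is normal in $\pi$, and $N_k/N_{k+1}$ is
  torsion-free abelian.  Thus every $\Gamma_k$ is PTFA, and
  $\Gamma_k^{(k)}=1$.

  \smallskip
  \emph{Step 1.  The commutator subgroup of $\pi_1E_L$ and the
    longitude of each summand $K$ lie in every~$N_k$.}
  Choose base paths so that the meridian of each summand is~$\mu$.  The
  claim is clear for $k=1$; assume it for~$k$.  Then
  $\pi_1E_L\to\Gamma_k$ is abelian, so the class in $H_1(W;\Lambda_k)$
  of an element of the commutator subgroup comes from the Alexander
  module of~$L$.  It is thus annihilated by $\Delta_L(\mu)$.  A
  longitude commutes with $\mu$, so its class is annihilated by
  $\mu-1$.  Both $\Delta_L(\mu)$ and $\mu-1$ are units of~$\Lambda_k$.
  Hence these classes vanish, which is the claim for $k+1$.

  \smallskip
  \emph{Step 2.  If $k\ge2$ and $1\ne g\in N_1/N_k$, then
    $f(g)\notin\Lambda_k$.}
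  Put $\Gamma'=N_1/N_k$, so that
  $\Gamma_k=\Gamma'\rtimes\langle\mu\rangle$, and let $\cK'$ be the
  skew field of fractions of~$\Q\Gamma'$.  The twisted Laurent series
  $\sum_{j\ge j_0}z_j\mu^j$ with $z_j\in\cK'$ form a skew field.  It
  contains $\Q\Gamma_k$, and hence~$\cK_k$.  The series with all
  $z_j\in\Q\Gamma'$ form a subring containing $\Q\Gamma_k$ and
  $\delta(\mu)^{-1}$, and hence~$\Lambda_k$.  Therefore
  $\Lambda_k\cap\cK'=\Q\Gamma'$.

  Write $f=p/q$ with polynomials $p$ and~$q$.  If $f(g)$ were in
  $\Lambda_k$, then $p(g)=q(g)z$ for some $z\in\Q\Gamma'$.  Keeping
  only the terms supported on $\langle g\rangle$ would show that $q$
  divides $p$ in $\Q[t^{\pm1}]$.  This is false, since $f$ has a pole
  at a root of~$\Delta_i$.

  \smallskip
  \emph{Step 3.  Descent to depth $d$.}
  The group of a companion of depth $k\ge1$ maps into~$N_k$.  This
  follows by induction, since the group is normally generated by its
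  meridian, which is null-homologous in the exterior of the knot one
  level up.  Call a companion of depth $k$ \emph{visible} if its
  meridian is not in~$N_{k+1}$.  For $k=1$, this says that its meridian
  survives in~$W$.

  Let $R(X,Y)$ be a visible companion of depth $k$, where $1\le k<d$.
  Its group has abelian image in $\Gamma_{k+1}$, and its meridian maps
  to a nontrivial element $g\in N_1/N_{k+1}$.  By \eqref{eq:link} and
  Step~2, the meridians of $X$ and $Y$ have linking number
  $f(g)\notin\Lambda_{k+1}$.  Since $W$ is a $(k+1)$-solution,
  Lemma~\ref{lem:linking} shows that one of them is nonzero in
  $H_1(W;\Lambda_{k+1})$.  That is, $X$ or $Y$ is visible.

  It follows that in (1), a summand in which $\alpha$ survives contains
  a visible copy of~$A$.  In (2), a summand in which $\beta$ survives
  contains a visible copy of~$B$.

  \smallskip
  \emph{Step 4.  The signature count.}
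  Let $\phi\colon\pi\to\Gamma_{d+1}$ be the projection.  By Step~1 we
  may apply \ref{R:add} to the connected summands of $J$, and $L$
  contributes $\rho_0(L)=0$.  The group of each companion of depth $d$
  has abelian image under $\phi$, so \ref{R:add} and \ref{R:abelian}
  apply to these companions too.  Together with \ref{R:vanish}, this
  gives
  \[
    0=\rho(M(J),\phi)=\sum_{j=1}^s\rho(M(K_d),\phi_j)+\sum_X\rho_0(X)
  \]
  for some homomorphisms $\phi_j$, where $X$ runs over the visible
  companions of depth $d$ in all $s$ summands.  The first sum is at
  least $-sC_d$.  Each $X$ is $A$, or $B$, or algebraically slice, so
  every term of the second sum is nonnegative.  If the curve in
  question survived in at least $s/2$ summands, then by Step~3 at least
  $s/2$ of these terms would exceed~$2C_d$.  The right hand side would
  then be positive, a contradiction.
\end{proof}

\end{document}
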